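# The sharp Strauss lemma for compact group actions on manifolds of bounded geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a compact group $G$ act isometrically on a manifold of bounded geometry. We determine, up to constants independent of the group and the point, how large a $G$-invariant function in the unit ball of $B^s_{p,q}$ or $F^s_{p,q}$ can be at any given point. There is no assumption on the action, and all $s>0$, $0<p<\infty$, $0<q\le\infty$ are allowed. On compact manifolds, simply connected symmetric spaces and Hadamard manifolds of pinched negative curvature we give the answer in closed form. The orbit-volume inequality of Große and Schneider then holds for every action on these manifolds, but we show that it fails in general. We also characterize the corresponding weighted Sobolev inequalities.

## 1. Introduction

Throughout, $M$ is a connected $n$-dimensional Riemannian manifold of bounded geometry: its injectivity radius is positive, and the curvature tensor and all its covariant derivatives are bounded. The group $G\subset\operatorname{Isom}(M)$ is compact. We write $v(x)$ for the volume of the orbit $Gx$ in its own dimension, $\tilde M$ for the union of the principal orbits, and $\tilde n$ for their codimension.

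Let $A$ be $B^s_{p,q}(M)$ or $F^s_{p,q}(M)$, and let $A^G$ be its subspace of invariant distributions. Put
$$t=q\ \text{ if }A=B^s_{p,q},\qquad t=p\ \text{ if }A=F^s_{p,q},\qquad \frac1{t'}=\Big(1-\frac1t\Big)_+ .$$

### Known results

The radial lemma goes back to Strauss [14] and Lions [8]. Sickel, Skrzypczak and Vybíral [9, 10] found sharp versions for radial Besov and Triebel–Lizorkin spaces on $\mathbb R^n$. Skrzypczak and Tintarev [13] proved sharp estimates, including logarithmic cases, for block-radial functions in $\dot H^{s,p}(\mathbb R^n)$. Skrzypczak [11] obtained decay estimates for closed groups of rotations. Do Ó, Lu and Ponciano [4] recently treated radial functions in $W^{k,p}$ on spherically symmetric manifolds. For embeddings into Lebesgue spaces, see [5, 7, 12, 15].

For general actions, the best pointwise result I know of is the main theorem of Große and Schneider [6]:
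$$|f(x)|\le C\,v(x)^{-1/p}\|f\|_A\qquad(f\in A^G,\ x\in\tilde M).\tag{1}$$
They require $p,q\ge1$, and either $sp>\tilde n$, or $sp=\tilde n$ and $t=1$. They also make two assumptions on a covering adapted to the action. The first gives the following property.

> **(GS)** For every $j$, each $x\in\tilde M$ lies within distance $2^{1-j}$ of an orbit containing a $2^{-j}$-separated set of at least $c\,v(x)2^{j(n-\tilde n)}$ points.

The second is a lower bound for the volumes of differences of consecutive tubes around orbits.

### New results

From now on $s>0$, $0<p<\infty$ and $0<q\le\infty$. (For $p=\infty$, inequality (1) does not involve the symmetry.) Define
$$T(x,r)=\{y:d(y,Gx)<r\},\qquad V(x,r)=\operatorname{vol}T(x,r),$$
$$w_j(x)=2^{-js}V(x,2^{-j})^{-1/p},\qquad W_J(x)=\big\|(w_j(x))_{0\le j\le J}\big\|_{\ell^{t'}},\qquad W=\sup_J W_J .$$
The optimal pointwise bound is
$$\mathcal E(x)=\sup\{|f(x)|: f\in C_c^\infty(M)\text{ invariant},\ \|f\|_A\le1\}.$$

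**Theorem 1.** *For every $G$ and every $x\in M$,*
$$C^{-1}W(x)\le\mathcal E(x)\le C\,W(x),$$
*where $C$ depends only on $M$ and $A$. The set $U=\{W<\infty\}$ is open. It equals $\{\operatorname{codim}Gx<sp\}$ if $t>1$, and $\{\operatorname{codim}Gx\le sp\}$ if $t\le1$. Every $f\in A^G$ is continuous on $U$ and satisfies $|f|\le CW\|f\|_A$ there.*

To compute $W$, fix an inner product on the Lie algebra $\mathfrak g$ of $G$. Let $X_\xi$ be the Killing field of $\xi\in\mathfrak g$. Let $\sigma_1(x)\ge\dots\ge\sigma_n(x)\ge0$ be the singular values of the map $\xi\mapsto X_\xi(x)$, padded with zeros. Exactly $\dim Gx$ of them are positive. Put $\delta_i=\min(1,\sigma_i)$ for $i\ge1$, and $\delta_i=1$ for $i\le0$.

**Theorem 2.** *Suppose that $M$ is compact, or a simply connected symmetric space (such as $\mathbb R^n$), or simply connected with $\sec\le-\kappa^2<0$. Then for every $G$,*
$$V(x,r)\asymp\prod_{i=1}^n\big(r+\sigma_i(x)\big)\qquad(x\in M,\ 0<r\le1).\tag{2}$$
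*With $k=\lceil n-sp\rceil$ we have, uniformly on $U$,*
$$\mathcal E\asymp\frac{\delta_k^{\,s}}{\prod_{i=1}^n(\delta_k+\sigma_i)^{1/p}}\times\begin{cases}\big(1+\log(\delta_k/\delta_{k+1})\big)^{1/t'}&\text{if }sp\in\mathbb N\text{ and }t>1,\\ 1&\text{otherwise.}\end{cases}\tag{3}$$
*Here the constants may depend on $G$.*

In particular, (3) is a sharp Strauss lemma for every closed subgroup of $O(n)$. For $O(N)$ acting on symmetric matrices by conjugation, for instance, the positive $\sigma_i$ are comparable to the nonzero differences of eigenvalues.

To compare (3) with (1), take the example $SO(2)^2$ on $\mathbb C^2$ from [6], with $|z_1|\ge1\ge|z_2|>0$. The bound (1) is $(|z_1||z_2|)^{-1/p}$, whereas
$$\mathcal E(z)\asymp|z_1|^{-1/p}\times\begin{cases}|z_2|^{s-3/p}&2<sp<3,\\ (1+\log(1/|z_2|))^{1/t'}&sp=3,\\ 1&sp>3.\end{cases}$$

The next theorem decides when (1) is true. We omit the case $\tilde n=0$, in which invariant functions are constant.

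**Theorem 3.** *Let $\tilde n\ge1$. Assume $sp>\tilde n$, or $sp=\tilde n$ and $t\le1$.*

*(a) Inequality (1) holds if and only if $v^{1/p}W$ is bounded on $\tilde M$. The condition*
$$V(x,r)\ge c\,v(x)\,r^{\tilde n}\qquad(x\in\tilde M,\ 0<r\le1)\tag{V}$$
*is sufficient, and it is necessary when $sp=\tilde n$.*

*(b) Condition (V) follows from (GS). It holds for every $G$ on the manifolds of Theorem 2.*

*(c) There are circle actions on a homogeneous 3-manifold, and on a 4-dimensional Hadamard manifold of bounded geometry, for which (1) fails for all $s,p,q$.*

Thus the second assumption of [6] and the restriction $p,q\ge1$ can always be dropped, but some geometric hypothesis is needed. Also, the condition $\sec\le-\kappa^2$ in Theorem 2 cannot be weakened to $\sec\le0$.

**Theorem 4.** *Let $\max(p,t)<u<\infty$, and let $\mu$ be a Radon measure on $M$. The best constant in*
$$\|f\|_{L^u(\mu)}\le C\|f\|_A\qquad(f\in C_c^\infty(M)\text{ invariant})$$
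*is comparable, uniformly in $G$ and $\mu$, to*
$$S=\sup_{x\in M,\ j\ge0}\ \mu\big(T(x,2^{-j})\big)^{1/u}\,W_j(x).$$
*In particular, (V) implies the Caffarelli–Kohn–Nirenberg type inequality $\|v^\alpha f\|_{L^u(M)}\lesssim\|f\|_A$ whenever*
$$0\le\alpha\le\tfrac1p-\tfrac1u,\qquad s>n\big(\tfrac1p-\tfrac1u\big)-\alpha(n-\tilde n).$$

**Sources of ideas.** Counting disjoint balls along an orbit is the basic device of [5, 6, 9, 11, 12]. The form of $W$ is suggested by nonlinear potential theory. For $t=p>1$, $W^{p'}$ is comparable to the Wolff potential of the invariant measure on the orbit, and for Bessel potential spaces on $\mathbb R^n$ the equivalence $\mathcal E\asymp W$ can also be deduced from Wolff's inequality [1, Ch. 4]. The condition in Theorem 4 is modelled on Hardy inequalities on trees [2].

## 2. Preliminaries

In Sections 2–4, no constant depends on $G$ or on the point $x$.

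### Function spaces

Fix a small $R\le1$ such that normal coordinates on balls of radius $2R$ are 2-bi-Lipschitz. Choose a maximal $R/2$-separated set $\{o_\alpha\}$. Choose a partition of unity $h_\alpha$, supported in $B(o_\alpha,R)$, with uniformly bounded derivatives. The balls $B_\alpha=B(o_\alpha,2R)$ have bounded overlap. We identify them with Euclidean balls by normal coordinates, in which the metric has uniformly bounded derivatives.

Let $(\Phi_k)_{k\ge0}$ be the usual Littlewood–Paley kernels on $\mathbb R^n$. As in [6] and [17, Ch. 7],
$$\|f\|_{F^s_{p,q}}^p=\sum_\alpha\big\|(2^{ks}\Phi_k*(h_\alpha f))_k\big\|^p_{L^p(\ell^q)},\qquad B^s_{p,q}=\big(F^{s/2}_{p,p},F^{3s/2}_{p,p}\big)_{1/2,q}.$$
Other choices of covering or interpolation endpoints give equivalent quasi-norms.

Fix $a>n/\min(p,q)$ and an even integer $L\ge a+2s+1$. We use three standard results.

* **Peetre's inequality** [16, §1.6.2]. For a tempered distribution $F$, put $F_k=\Phi_k*F$ and $F_k^*(y)=\sup_z|F_k(z)|(1+2^k|y-z|)^{-a}$. Then $\|(2^{ks}F_k^*)\|_{L^p(\ell^q)}\lesssim\|(2^{ks}F_k)\|_{L^p(\ell^q)}$.
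* **The Fefferman–Stein inequality** [16, §1.2.3]. The Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $L^{p_1}(\ell^{q_1})$ for $1<p_1<\infty$ and $1<q_1\le\infty$.
* **Interpolation** [3, Thm. 5.6.1]. If $\|c\|_{\ell^q_s}=\|(2^{js}c_j)\|_{\ell^q}$, then $(\ell^p_{s/2},\ell^p_{3s/2})_{1/2,q}=\ell^q_s$.

We also use that convolution with $(2^{-\varepsilon|j|})_j$ is bounded on every $\ell^q$, for each $\varepsilon>0$.

### Tubes

Let $\beta(x,r)$ be the normalized Haar measure of $\{g\in G:d(gx,x)<r\}$.

**Lemma 5.** *Let $0<r\le4$.*

*(a) $r^n\lesssim V(x,r)\asymp V(x,2r)$. Hence $V(y,r)\asymp V(x,r)$ for $y\in T(x,r)$.*

*(b) If $\phi\ge0$ is invariant, then $r^{-n}\int_{B(x,r)}\phi\lesssim V(x,r)^{-1}\int_M\phi$.*

*(c) $\beta(x,r)\asymp r^n/V(x,r)$.*

*Proof.* Let $x_1,\dots,x_N$ be a maximal $2r$-separated subset of $Gx$. The balls $B(x_i,r)$ are disjoint $G$-translates of $B(x,r)$, and the balls $B(x_i,4r)$ cover $T(x,2r)$. Thus $V(x,r)\asymp V(x,2r)\asymp Nr^n$. This gives (a) and (b).

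The sets $\{g:gx\in B(x_i,r)\}$ are disjoint, and the corresponding sets with radius $2r$ cover $G$. So $\beta(x,r)\le1/N\le\beta(x,2r)$. Applying this at the radii $r$ and $r/2$ gives (c). ∎

Put $r_j=2^{-j}R/10$, $T_j(x)=T(x,r_j)$ and $V_j(x)=V(x,r_j)$. By Lemma 5(a),
$$w_j(x)\asymp2^{-js}V_j(x)^{-1/p},\qquad W_j(y)\asymp W_j(x)\quad\text{for }y\in T(x,2^{-j}).\tag{4}$$

### Equivariant mollifiers

Choose a smooth radial function $\eta$, compactly supported in the unit ball of $\mathbb R^n$, with integral 1 and vanishing moments of orders $1,\dots,L-1$. A suitable linear combination of dilates of a bump function will do. Define
$$P_j\zeta(x)=\int_{T_xM}\zeta(\exp_x r_jz)\,\eta(z)\,dz .$$

The operator $P_j$ commutes with isometries. It is symmetric, because the geodesic flow and the map $z\mapsto-z$ preserve the Liouville measure on $TM$. Its kernel is smooth and supported in $\{d(x,y)<r_j\}$, and the derivatives of order $m$ of the kernel are $O(2^{j(n+m)})$. Taylor's formula along geodesics gives
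$$|P_j\zeta(x)-\zeta(x)|\lesssim2^{-jL}\sup_{B(x,r_j)}|\nabla^L\zeta|.\tag{5}$$
For test functions $\zeta$ we have $P_j\zeta\to\zeta$ in $C_c^\infty$. Hence $P_jf\to f$ for every distribution $f$.

Put $D_0=P_0$, $D_j=P_j-P_{j-1}$ for $j\ge1$, and
$$D_j^\#f(y)=\sup_{B(y,r_j)}|D_jf|.$$

## 3. The upper bound

**Lemma 6.** *For every distribution $f$,*
$$\big\|(2^{js}D_j^\#f)_j\big\|_{L^p(\ell^q)}\lesssim\|f\|_{F^s_{p,q}},\qquad\big\|(2^{js}\|D_j^\#f\|_p)_j\big\|_{\ell^q}\lesssim\|f\|_{B^s_{p,q}}.$$

*Proof.* Let $F=h_\alpha f$. The function $D_j^\#F$ vanishes outside $B(o_\alpha,R+2r_0)$. Take $y$ in this ball and $x\in B(y,r_j)$. The kernel of $D_j$ at $x$ is supported in $B(y,3r_j)\subset B_\alpha$, and $D_jF(x)=\sum_kD_jF_k(x)$.

For $k\ge1$ the spectrum of $F_k$ lies in an annulus, so we can write $F_k=2^{-kL}\Delta^{L/2}\tilde F_k$ with the Euclidean Laplacian. The functions $\tilde F_k$ and $2^{-k|\gamma|}\partial^\gamma F_k$ are convolutions of $F_k$ with $L^1$-normalized dilates, at scale $2^{-k}$, of fixed Schwartz functions. At a point $z$ they are therefore bounded by $C(1+2^k|y-z|)^aF_k^*(y)$.

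For $k<j$, apply (5). For $k>j$, move $\Delta^{L/2}$ onto the kernel of $D_j$. For $k=j$, use only the size of the kernel. In each case
$$|D_jF_k(x)|\lesssim2^{-|j-k|(L-a)}F_k^*(y).$$
Hence $2^{js}D_j^\#F\lesssim\sum_k2^{-|j-k|}2^{ks}F_k^*$. Peetre's inequality and the bounded overlap of the $B_\alpha$ give the first estimate.

By our choice of $L$, the same argument applies to $F^{s/2}_{p,p}$ and $F^{3s/2}_{p,p}$. Since $D_j^\#$ is subadditive,
$$2^{js}\|D_j^\#f\|_p\lesssim2^{js/2}\inf_{f=f_0+f_1}\Big(\|f_0\|_{F^{s/2}_{p,p}}+2^{-js}\|f_1\|_{F^{3s/2}_{p,p}}\Big).$$
By the definition of real interpolation, the $\ell^q$ quasi-norm of the right side is $\lesssim\|f\|_{B^s_{p,q}}$. ∎

The next lemma treats both scales of spaces at once. Its telescoping argument replaces the second assumption of [6].

**Lemma 7.** *For $f\in A^G$ there are Borel functions $H_j\ge0$ such that $\|(\|H_j\|_p)_j\|_{\ell^t}\lesssim\|f\|_A$ and, for all $x$ and $j$,*
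$$|D_jf(x)|\lesssim\max_{0\le i\le j}2^{-(j-i)s/2}\,w_i(x)\,\|H_i\|_{L^p(T_i(x))}.\tag{6}$$

*Proof.* In the Besov case take $H_j=2^{js}D_j^\#f$. By invariance, $H_j\ge2^{js}|D_jf(x)|$ on $T_j(x)$. Integrating the $p$-th power gives (6).

In the Triebel–Lizorkin case let $h=\sup_j2^{js}D_j^\#f$. This function is invariant, and $\|h\|_p\lesssim\|f\|_A$ by Lemma 6. Set
$$m_j(x)=\inf_{B(x,r_j)}h^p\quad(j\ge0),\qquad m_j=0\quad(j<0).$$
These functions are finite, upper semicontinuous, invariant and nondecreasing in $j$. They satisfy $2^{jsp}|D_jf|^p\le m_j\le h^p$. Define $H_i^p=m_{i+1}-m_{i-2}$. Then $\sum_iH_i^p\le3h^p$, which is the required norm bound because $t=p$.

If $y\in B(x,r_{i+1})$, inclusion of balls gives $m_i(x)\le m_{i+1}(y)$ and $m_{i-1}(x)\ge m_{i-2}(y)$. So $m_i(x)-m_{i-1}(x)\le H_i(y)^p$. By invariance this holds for all $y\in T_{i+1}(x)$. Average over that tube and sum over $i\le j$ to get
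$$|D_jf(x)|^p\le2^{-jsp}m_j(x)\lesssim\sum_{i\le j}2^{-(j-i)sp}\,w_i(x)^p\,\|H_i\|^p_{L^p(T_i(x))}.$$
This implies (6). ∎

Summing (6) and applying Hölder's inequality gives
$$\sum_j|D_jf(x)|\lesssim\sum_jw_j(x)\|H_j\|_{L^p(T_j(x))}\lesssim W(x)\|f\|_A.\tag{7}$$
In particular, $\mathcal E\lesssim W$.

## 4. The lower bound

**Proposition 8.** *For every $x\in M$ and $J\ge0$ there is an invariant $f\in C_c^\infty(M)$ with $\|f\|_A\lesssim1$ and $f\gtrsim W_J(x)$ on $T_J(x)$.*

*Proof.* We omit $x$ from the notation. By (4) we may take $w_j=2^{-js}V_j^{-1/p}$ in this proof.

**Step 1: selection of scales.** Call $j$ *good* if
$$V_j\le2^{-(j-i)sp/2}V_i\qquad\text{for all }0\le i\le j.\tag{8}$$
Given any $j$, choose $i\le j$ maximizing $2^{-isp/2}/V_i$. Then $i$ is good and $w_j\le2^{-(j-i)s/2}w_i$. So if $I$ is the set of good indices $j\le J$, then
$$W_J\lesssim\|(w_j)_{j\in I}\|_{\ell^{t'}}.\tag{9}$$

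**Step 2: building blocks.** Mollify the indicator of $T(x,2r_j)$ as in the definition of $P_j$, but with a nonnegative radial profile of integral 1. This gives an invariant function $0\le\phi_j\le1$. It equals 1 on $T_j$, is supported in $T(x,3r_j)$, and satisfies $|\nabla^m\phi_j|\lesssim2^{jm}$.

For small $p$ or $q$ we need cancellation. With an integer $K\ge1$ to be chosen, put
$$\psi_j=\phi_j-P_{j-K}\phi_j\quad(j\ge K),\qquad\psi_j=\phi_j\quad(j<K).$$
If $j\ge K$ is good and $y\in T_j$, then Lemma 5(a),(b) and (8) give
$$|P_{j-K}\phi_j(y)|\le C\,V_j/V_{j-K}\le C\,2^{-Ksp/2},$$
with $C$ independent of $K$. Fix $K$ so that the right side is at most $1/2$. Then
$$\psi_j\ge\tfrac12\ \text{ on }T_j\qquad\text{for all good }j.\tag{10}$$

**Step 3: a norm estimate.** We claim that every finitely supported sequence $(c_j)$ satisfies
$$\Big\|\sum_jc_j\psi_j\Big\|_{F^s_{p,q}}\lesssim\big\|(2^{js}c_j\mathbf 1_{T_j})_j\big\|_{L^p(\ell^q)}.\tag{11}$$
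Work in the chart $B_\alpha$ and put $E=Gx\cap B(o_\alpha,R+5r_0)$. If $E$ is empty, all the functions $h_\alpha\psi_j$ vanish. Otherwise,
$$|\Phi_k*(h_\alpha\psi_j)(z)|\lesssim2^{-|j-k|L}\int_{\operatorname{dist}(y,E)\le C2^{-j}}\frac{2^{kn}\,dy}{(1+2^k|z-y|)^{a+n+1}}.\tag{12}$$
To prove (12), note that $h_\alpha\psi_j$ is supported in the domain of integration, and that its derivatives of order $m$ are $O(2^{jm})$. There are three cases.

* If $k\le j<K$, then (12) is immediate.
* If $k>j$, write $\Phi_k=2^{-kL}\Delta^{L/2}\tilde\Phi_k$ and integrate by parts.
* If $k\le j$ and $j\ge K$, let $\zeta$ be $h_\alpha\Phi_k(z-\cdot)$ divided by the Riemannian density. By the symmetry of $P_{j-K}$, the convolution equals $\int_M\phi_j(\zeta-P_{j-K}\zeta)$. The integrand is supported in $T(x,3r_j)\cap B(o_\alpha,R+r_0)$. Since $2^kr_{j-K}\lesssim1$, estimate (5) gives (12).

On the domain of integration, $1+2^j\operatorname{dist}(z,E)\lesssim2^{|j-k|}(1+2^k|z-y|)$. Moreover, $T_j\cap B_\alpha$ contains the Euclidean ball of radius $r_j/2$ about each point of $E$. Therefore
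$$|\Phi_k*(h_\alpha\psi_j)(z)|\lesssim\frac{2^{-|j-k|(L-a)}}{(1+2^j\operatorname{dist}(z,E))^{a}}\lesssim2^{-|j-k|(L-a)}\big(\mathcal M\mathbf 1_{T_j\cap B_\alpha}(z)\big)^{a/n}.$$
Multiply by $2^{ks}|c_j|$, sum over $j$, and take the $L^p(\ell^q)$ quasi-norm. Apply the Fefferman–Stein inequality in $L^{pa/n}(\ell^{qa/n})$, and then sum the $p$-th powers over $\alpha$. This proves (11). The proof also applies with $(s,q)$ replaced by $(s/2,p)$ or $(3s/2,p)$.

**Step 4: the test function.** By (9) there are $b_j\ge0$, $j\in I$, with $\|b\|_{\ell^t}=1$ and $\sum b_jw_j\gtrsim W_J$. Let
$$f=\sum_{j\in I}b_jw_j\psi_j.$$
By (10), $f\gtrsim W_J$ on $T_J$. It remains to bound $\|f\|_A$.

Consider first the Besov case. By (11), the map $c\mapsto\sum_{j\in I}c_jV_j^{-1/p}\psi_j$ is bounded from $\ell^p_{s/2}$ to $F^{s/2}_{p,p}$ and from $\ell^p_{3s/2}$ to $F^{3s/2}_{p,p}$. By interpolation it is bounded from $\ell^q_s$ to $B^s_{p,q}$. Taking $c_j=2^{-js}b_j$ gives $\|f\|_A\lesssim1$.

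In the Triebel–Lizorkin case, split $\bigcup_{j\in I}T_j$ according to the largest $j\in I$ for which a point lies in $T_j$. The piece with index $j$ has volume at most $V_j$. By (11) and (8), with all indices in $I$,
$$\|f\|_A^p\lesssim\sum_jV_j\big\|(b_iV_i^{-1/p})_{i\le j}\big\|_{\ell^q}^p\le\sum_j\big\|(2^{-(j-i)s/2}b_i)_{i\le j}\big\|_{\ell^q}^p\lesssim\|b\|_{\ell^p}^p=1.\qquad∎$$

Letting $J\to\infty$ gives $\mathcal E\gtrsim W$.

## 5. Tube volumes and the proofs of Theorems 1 and 2

In this section constants may depend on $G$. We say that a set $Z\subset M$ satisfies (D) if there is an $\varepsilon>0$ with
$$d(e^\xi x,x)\ge\varepsilon\min\big(1,|X_\xi(x)|\big)\qquad(x\in Z,\ |\xi|\le\varepsilon).\tag{D}$$

**Lemma 9.** *If $Z$ satisfies (D), then (2) holds uniformly for $x\in Z$.*

*Proof.* Shrink $\varepsilon\le1$ so that the exponential map of $G$ is a diffeomorphism on a neighbourhood of $\{|\xi|\le\varepsilon\}$. By the singular value decomposition, the set
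$$Q(x,r)=\{\xi:|\xi|\le\varepsilon,\ |X_\xi(x)|<r\}$$
has Lebesgue measure comparable to $r^n/\prod_i(r+\sigma_i(x))$. By Lemma 5, it suffices to prove $\beta(x,r)\asymp|Q(x,r)|$ for $r\le\varepsilon/2$.

The curve $\tau\mapsto e^{\tau\xi}x$ has constant speed $|X_\xi(x)|$. So $d(e^\xi x,x)<r$ for $\xi\in Q(x,r)$, and $\beta(x,r)\gtrsim|Q(x,r)|$.

For the converse, cover $G$ by finitely many open sets $O$ with $O^{-1}O\subset\exp\{|\xi|\le\varepsilon\}$. Suppose that $g_0,g\in O$ both move $x$ by less than $r$. Then $g_0^{-1}g=e^\xi$ moves $x$ by less than $2r\le\varepsilon$, and (D) gives $\xi\in Q(x,2r/\varepsilon)$. Hence $\beta(x,r)\lesssim|Q(x,2r/\varepsilon)|\asymp|Q(x,r)|$. ∎

**Lemma 10.** *Every compact subset of $M$ satisfies (D). Under the hypotheses of Theorem 2, $M$ itself satisfies (D).*

*Proof.* **Compact sets.** There is an $\varepsilon_0>0$ such that
$$|X_\xi(x)|\le\varepsilon_0\ \text{ and }\ |\nabla X_\xi(x)|\le\varepsilon_0\quad\Longrightarrow\quad d(e^\xi x,x)\ge\tfrac12|X_\xi(x)|.\tag{13}$$
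Indeed, the curve $c(\tau)=e^{\tau\xi}x$ has constant speed $l=|X_\xi(x)|$. Its covariant acceleration has constant norm, at most $\varepsilon_0l$. In normal coordinates at $x$ we thus have $|c''|\le C(\varepsilon_0l+l^2)\le2C\varepsilon_0l$ on $[0,1]$. Taylor's formula gives (13) for small $\varepsilon_0$.

On a compact set, $|X_\xi|+|\nabla X_\xi|\lesssim|\xi|$, so (13) implies (D).

**A criterion for Hadamard manifolds.** Let $M$ be simply connected with $\sec\le0$, and suppose that
$$|\nabla X_\xi(x)|\le C\big(|\xi|+|X_\xi(x)|\big)\qquad(x\in M,\ \xi\in\mathfrak g).\tag{14}$$
We show that (D) follows. Choose $\varepsilon_1>0$ so that (13) applies whenever $|\xi|\le\varepsilon_1$ and $|X_\xi(x)|\le\varepsilon_1$. It remains to treat the case $|\xi|\le\varepsilon_1<|X_\xi(x)|$.

By Cartan's theorem, $G$ fixes a point $o$. The geodesic from $o$ to $x$ contains a point $y$ with $|X_\xi(y)|=\varepsilon_1$. The displacement function of $e^\xi$ is convex and vanishes at $o$, so it is nondecreasing along this geodesic. Thus
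$$d(e^\xi x,x)\ge d(e^\xi y,y)\ge\varepsilon_1/2,$$
which proves (D).

**Negative curvature.** Let $\sec\le-\kappa^2$, and let $\gamma:[0,l]\to M$ be the unit speed geodesic from $o$ to $x$. Along $\gamma$, the field $X_\xi$ is a normal Jacobi field vanishing at $o$. By Rauch comparison, $|X_\xi(\gamma(\tau))|/\sinh\kappa\tau$ is nondecreasing. Hence
$$\int_0^l|X_\xi(\gamma(\tau))|\,d\tau\le|X_\xi(x)|/\kappa.$$
A Killing field $X$ satisfies $\nabla_{\gamma'}\nabla X=\pm\operatorname{Rm}(\gamma',X)$. Integrating this identity and using the curvature bound gives (14).

**Symmetric spaces.** On Euclidean space $\nabla X_\xi$ is constant, so (14) holds.

On a symmetric space of noncompact type, let $\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition at the fixed point $o$. Then $\xi\in\mathfrak k$, and $x=e^Ho$ with $H\in\mathfrak p$. Pulling $X_\xi$ back by $e^H$ gives the Killing field of $e^{-\operatorname{ad}H}\xi$. Its value at $o$ corresponds to the $\mathfrak p$-part $-\sinh(\operatorname{ad}H)\xi$. Its covariant derivative at $o$ corresponds to the $\mathfrak k$-part $\cosh(\operatorname{ad}H)\xi$. The operator $\operatorname{ad}H$ is symmetric for the inner product defined by the Killing form and the Cartan involution. Therefore
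$$|\cosh(\operatorname{ad}H)\xi|^2=|\xi|^2+|\sinh(\operatorname{ad}H)\xi|^2,$$
which gives (14).

A general simply connected symmetric space is the product of a compact factor, a Euclidean factor and a factor of noncompact type. The identity component of $G$ acts factor by factor. Condition (D) involves only this component, and it passes from the factors to their product. ∎

**Proof of Theorem 1.** We have already shown that $\mathcal E\asymp W$. Let $c=\operatorname{codim}Gx$. Lemmas 9 and 10 give $w_j(x)\asymp2^{-j(s-c/p)}$, with constants depending on $x$. This yields the description of $U$.

Let $x\in U$. Since the $\sigma_i$ are continuous, the same lemmas give $w_j(y)\lesssim2^{-j(s-c/p)}$ uniformly for $y$ near $x$. The right side belongs to $\ell^{t'}$, so $U$ is open. By (6) and the Weierstrass test, $\sum_jD_jf$ converges uniformly near $x$. Its distributional sum is $f$. Hence $f$ is continuous on $U$, and (7) gives the stated bound. ∎

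**Proof of Theorem 2.** Formula (2) follows from Lemmas 9 and 10. Thus $w_j\asymp\omega(2^{-j})$, where
$$\omega(r)=r^s\prod_i\max(r,\sigma_i)^{-1/p}.$$
As a function of $\log r$, the function $\log\omega$ is piecewise linear, with slope
$$\frac{\#\{i:\sigma_i>r\}-(n-sp)}p .$$
On $(\delta_k,1)$ this slope is at most $(k-1-n+sp)/p<0$.

If $sp\notin\mathbb N$, the slope on $(0,\delta_k)$ is at least $(k-n+sp)/p>0$. Summing two geometric series gives $W\asymp\omega(\delta_k)$.

If $sp\in\mathbb N$, the slope is $0$ on $(\delta_{k+1},\delta_k)$ and at least $1/p$ on $(0,\delta_{k+1})$. For $t'=\infty$ we again get $W\asymp\omega(\delta_k)$. For $t'<\infty$ the flat part contributes the factor $(1+\log(\delta_k/\delta_{k+1}))^{1/t'}$. Theorem 1 now gives (3). ∎

## 6. Proof of Theorem 3

**(a)** The equivalence is immediate from Theorem 1. By Lemma 5(a), condition (V) is equivalent to
$$v(x)^{1/p}w_j(x)\lesssim2^{-j(s-\tilde n/p)}\qquad(x\in\tilde M,\ j\ge0).$$
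The right side lies in $\ell^{t'}$, so (V) is sufficient. If $sp=\tilde n$, this bound follows from the boundedness of $v^{1/p}W$, so (V) is necessary.

**(b)** The balls of radius $2^{-j-1}$ about the points in (GS) are disjoint and lie in $T(x,3\cdot2^{-j})$. Together with Lemma 5(a), this gives (V).

Now assume (2), and let $x\in\tilde M$. As $r\to0$, the quotient $r^{-\tilde n}V(x,r)$ tends to a dimensional constant times $v(x)$. So (2) gives $v(x)\asymp\sigma_1\cdots\sigma_{n-\tilde n}$. Using (2) again gives (V).

**(c)** Let $(\tau,\varphi)$ be polar coordinates in the $(x_1,x_2)$-plane, and put
$$\vartheta=x_1\,dx_2-x_2\,dx_1=\tau^2d\varphi.$$
In both examples $G=SO(2)$ rotates this plane, and the action is free where $\tau>0$. We will find points $x$ with $\tau\to\infty$ and
$$v(x)\asymp\tau^2,\qquad V(x,1)\lesssim\tau.\tag{15}$$
At these points $v^{1/p}W\ge v^{1/p}w_0\gtrsim\tau^{1/p}$, so (1) fails.

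*The homogeneous example.* Take the reduced Heisenberg group $\mathbb R^2\times(\mathbb R/\mathbb Z)$, with metric
$$dx_1^2+dx_2^2+(dz+\vartheta)^2 .$$
The isometries
$$(x_1,x_2,z)\mapsto(x_1+c_1,\ x_2+c_2,\ z+c_2x_1-c_1x_2+c_3)$$
act transitively, so the geometry is bounded. The orbits of $G$ have length $2\pi\tau\sqrt{1+\tau^2}$. The function $\tau$ is invariant and 1-Lipschitz, and the volume form is $dx_1\,dx_2\,dz$. Hence $V(x,1)\le4\pi\tau$ for $\tau\ge1$, and (15) holds.

*The Hadamard example.* Let $(\rho,\theta)$ be polar coordinates on a second plane. Give $\mathbb R^4$ the metric
$$d\rho^2+\cosh^2\!\rho\,(dx_1^2+dx_2^2)+\sinh^2\!\rho\,\big(d\theta+\tfrac14\vartheta\big)^2 .$$
It is smooth, because the hyperbolic metric and the form $\sinh^2\!\rho\,d\theta$ are smooth at $\rho=0$. The invariant functions $\rho$ and $\tau$ are 1-Lipschitz, so the metric is complete. The volume form is $\cosh^2\!\rho\,\sinh\rho\;d\rho\,d\theta\,dx_1\,dx_2$. As before, (15) follows at points with $\rho=1$ and $\tau\ge1$.

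To compute the curvature, use the orthonormal coframe
$$e^0=d\rho,\qquad e^i=\cosh\rho\,dx_i\ \ (i=1,2),\qquad e^3=\sinh\rho\,(d\theta+\tfrac14\vartheta).$$
Put $\lambda=\sinh\rho/(4\cosh^2\rho)\le\frac18$ and $m=1/(4\cosh^3\rho)\le\frac14$. The connection forms are
$$\omega^i_0=\tanh\rho\;e^i\ \ (i=1,2),\quad\omega^3_0=\coth\rho\;e^3,\quad\omega^3_1=\lambda e^2,\quad\omega^3_2=-\lambda e^1,\quad\omega^1_2=-\lambda e^3.$$
By the second structure equation, a plane with unit Plücker coordinates $\pi_{ij}$ has sectional curvature
$$\begin{aligned}&-\pi_{01}^2-\pi_{02}^2-\pi_{03}^2-(1-\lambda^2)(\pi_{23}^2+\pi_{31}^2)-(\tanh^2\rho+3\lambda^2)\pi_{12}^2\\&\qquad+2m\,(\pi_{01}\pi_{23}+\pi_{02}\pi_{31}-2\pi_{03}\pi_{12}).\end{aligned}$$
Since $\pi_{01}\pi_{23}+\pi_{02}\pi_{31}+\pi_{03}\pi_{12}=0$, the last term equals
$$6m(\pi_{01}\pi_{23}+\pi_{02}\pi_{31})\le\tfrac34(\pi_{01}^2+\pi_{02}^2+\pi_{23}^2+\pi_{31}^2).$$
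So $\sec\le0$, and the injectivity radius is infinite.

On $\{\rho\ge1\}$ the connection coefficients are functions of $\rho$ that are bounded together with all their derivatives. On $\{\rho\le1\}$ the isometries
$$(x_1,x_2,\theta)\mapsto\big(x_1+c_1,\ x_2+c_2,\ \theta+\tfrac14(c_2x_1-c_1x_2)\big)$$
move every point into a fixed compact set. Hence the geometry is bounded. ∎

## 7. Proof of Theorem 4

**Necessity.** Suppose the inequality holds with constant $C$. Proposition 8 gives $\mu(T_j(y))^{1/u}W_j(y)\lesssim C$ for all $y$ and $j$. Each tube $T(x,2^{-j})$ is covered by boundedly many tubes $T_j(y)$ with $y\in B(x,2^{-j})$. By (4), $S\lesssim C$.

**Sufficiency.** Normalize $S=1$ and $\|f\|_A=1$, and put $\gamma=\max(p,t)<u$. Take $H_j$ from Lemma 7. For $l\in\mathbb Z$ define
$$H_{j,l}=H_j\mathbf 1_{\{2^l\le W_j<2^{l+1}\}},\qquad e_{j,l}=\|H_{j,l}\|_p,\qquad e_l=\|(e_{j,l})_j\|_{\ell^t},$$
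$$\lambda_{j,l}(x)=\|H_{j,l}\|_{L^p(T_j(x))},\qquad g_l=\sum_jw_j\lambda_{j,l},\qquad g=\sum_lg_l.$$
Minkowski's inequality and the inclusion $\ell^p\subset\ell^\gamma$ give
$$\|(e_l)\|_{\ell^\gamma}\le\|(\|H_j\|_p)_j\|_{\ell^t}\lesssim1 .$$

By (4), $\lambda_{j,l}(x)\ne0$ forces $W_j(x)\asymp2^l$. For fixed $x$ and $j$ only boundedly many $l$ therefore contribute, and (7) gives $|f|\lesssim g$. The same observation and Hölder's inequality give
$$g_l(x)\lesssim2^l\|(\lambda_{j,l}(x))_j\|_{\ell^t}\le2^le_l.\tag{16}$$

The conditions $y\in T_j(x)$ and $x\in T_j(y)$ are equivalent. By Fubini's theorem and $S=1$,
$$\int\lambda_{j,l}^\gamma\,d\mu\le e_{j,l}^{\gamma-p}\int_MH_{j,l}(y)^p\,\mu(T_j(y))\,dy\le2^{-lu}e_{j,l}^\gamma.$$
Put $\nu=u/\gamma-1>0$. The first inequality in (16) and Minkowski's inequality now yield
$$\|g_l\|_{L^\gamma(\mu)}\lesssim2^{-\nu l}e_l.\tag{17}$$

Let $\bar e_l=\sup_k2^{-\varepsilon|k-l|}e_k$, with $\varepsilon=\frac12\min(1,\nu)$. Then $\sum_l\bar e_l^{\,u}\lesssim1$. Summing (16) and (17) geometrically gives
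$$\sum_{k\le l}g_k\le C2^l\bar e_l,\qquad\Big\|\sum_{k>l}g_k\Big\|_{L^\gamma(\mu)}\lesssim2^{-\nu l}\bar e_l.$$
By Chebyshev's inequality, $\mu\{g>2C2^l\bar e_l\}\le C'2^{-lu}$. So the decreasing rearrangement of $g$ with respect to $\mu$ satisfies $g^*(C'2^{-lu})\le2C2^l\bar e_l$. Consequently
$$\int|f|^u\,d\mu\lesssim\int_0^\infty(g^*)^u\lesssim\sum_l\bar e_l^{\,u}\lesssim1 .$$

**Power weights.** Assume (V) and let $d\mu=v^{\alpha u}\mathbf 1_{\tilde M}\,d\mathrm{vol}$. Recall that $\tilde M$ has full measure. For $i\le j$, condition (V) and Lemma 5(a) give $v\lesssim2^{i\tilde n}V(x,2^{-i})$ on $T(x,2^{-j})\cap\tilde M$. Since also $V(x,2^{-i})\gtrsim2^{-in}$,
$$\mu\big(T(x,2^{-j})\big)^{1/u}w_i(x)\lesssim2^{-i(s-\alpha\tilde n)}V(x,2^{-i})^{\alpha+\frac1u-\frac1p}\lesssim2^{-i\left(s-n(\frac1p-\frac1u)+\alpha(n-\tilde n)\right)}.$$
The right side decays geometrically in $i$, so $S<\infty$. ∎
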